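\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{Doubly Exponential Lower Bounds for Bertrand Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact mixed equilibria of Bertrand networks, in which each of $n$ sellers posts one price to her captive buyers and to the buyers she shares with her neighbors. Hajiaghayi and Shin compute an equilibrium in time $2^{2^{O(n)}}\poly(L)$, where $L$ is the input length, and ask whether this running time can be improved. We show that it is optimal, up to the constant in the top exponent, under the exponential time hypothesis for PPAD. In fact, finding an equilibrium is PPAD-hard with only logarithmically many sellers. We also show that it is NEXP-complete to decide whether the revenues of some equilibrium satisfy a given linear inequality.
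\end{abstract}

\section{Introduction}
A retailer often meets different rivals in different parts of her market and yet has to charge all customers the same price. A low price wins the customers who compare offers, whereas a high price earns more from those who do not. Since the work of Varian~\cite{Varian}, this conflict has been a standard explanation for the random sales seen in retail markets. To predict prices and profits in such a market, one has to compute an equilibrium. This paper determines how the cost of doing so exactly grows with the number of sellers.

We work with the Bertrand networks of Babaioff, Lucier, and Nisan~\cite{BLN}. The sellers are the vertices of a graph. Each vertex carries a mass of captive buyers, and each edge carries a mass of buyers who purchase from its cheaper endpoint. Equilibria exist, but sellers randomize over a continuum of prices, and for a long time no exact algorithm for general graphs was known. Hajiaghayi and Shin~\cite{HS} recently proved that $2^n$ price intervals suffice to describe an equilibrium among $n$ sellers. They derived an algorithm with running time $2^{2^{O(n)}}\poly(L)$ on inputs of length $L$, and they ask whether this doubly exponential bound can be improved~\cite[Section~10]{HS}.

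There is reason to hope that it can. An equilibrium needs only exponentially many pieces, and the equilibria with a given revenue vector form a convex set~\cite{HS}. Thus all the non-convexity sits in $n$ real numbers. We show that the search for these numbers is nevertheless as hard as a fixed point problem of exponential size.

\subsection{Contribution}
Our main result, Theorem~\ref{thm:main}, constructs a network with $O(\log M)$ sellers that performs $M$ iterations of a fixed piecewise-linear map. The reciprocal of the price plays the role of time, so the same sellers can be used for every iteration. In every equilibrium the iterations are carried out without error, and their input solves a fixed point problem defined by their output.

We draw two conclusions. In Section~\ref{sec:search}, we reduce every PPAD instance of size $N$ to finding an equilibrium among $O(\log N)$ sellers. Under the exponential time hypothesis for PPAD, there is therefore a $\delta>0$ such that no algorithm runs in time $2^{2^{\delta n}}\poly(L)$. Under this hypothesis, the answer to the question of Hajiaghayi and Shin is no. In Section~\ref{sec:decision}, we ask whether the revenues of some equilibrium satisfy given linear inequalities. We prove, without any hypothesis, that this problem is NEXP-complete. Its complexity in terms of $n$ is $2^{2^{\Theta(n)}}\poly(L)$ under the usual exponential time hypothesis.

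\subsection{Related work}
Price competition with captive buyers was studied by Varian~\cite{Varian} and Narasimhan~\cite{Nar}, and for general consideration sets by Armstrong and Vickers~\cite{AV}. Babaioff et al.~\cite{BLN} proved existence on networks and solved trees with one captive market. The closest work is that of Hajiaghayi and Shin~\cite{HS}. Besides their algorithm, they show that approximate equilibria are PPAD-complete, and that realizing a prescribed revenue vector can take exponentially many intervals. Their reduction uses several sellers for each player of a polymatrix game. Both lower bounds are compatible with a singly exponential exact algorithm.

Deciding whether an equilibrium with prescribed payoff guarantees exists is NP-complete for bimatrix games, as shown by Gilboa and Zemel~\cite{GZ}. Schoenebeck and Vadhan~\cite{SV} obtained NEXP-completeness when payoffs are computed by Boolean circuits. In a Bertrand network, a seller's payoff is simply her price times her demand.

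Several of our tools are known. Describing an equilibrium as an optimum with endogenous weights goes back to Negishi~\cite{Neg}; our optimization problem is a separated continuous linear program, see Weiss~\cite{Weiss}. We first compare an equilibrium only with alternatives that keep all totals fixed, so that endogenous terms drop out. Schmand et al.~\cite{SSS} use such demand preserving comparisons in network investment games. Mehta~\cite{Mehta} evaluates a circuit of maximum gates by a linear program with suitably graded weights. We extend this device to signals that vary in time and to circuits with memory and feedback. The step that closes our fixed point loop resembles the Heaviside gate of Filos-Ratsikas et al.~\cite{FHHH}.

Finally, the simulation of Turing machines by piecewise-linear maps is classical~\cite{KCG,SS}. Balaji et al.~\cite{BKNPS} use exponentially many iterations of such a map to prove that value iteration is EXPTIME-hard, and Deligkas et al.~\cite{DFS} obtain PPAD-hardness with a constant number of real variables. Sampling several points to cope with failed bit extraction is due to Daskalakis et al.~\cite{DGP}.

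\section{Preliminaries}
A \emph{Bertrand network} consists of $n$ sellers, captive masses $\alpha_i\ge0$, and shared masses $\beta_{ij}=\beta_{ji}\ge0$ for $i\ne j$. All masses are rational. Sellers $i$ and $j$ are neighbors if $\beta_{ij}>0$. As usual, we assume that $n\ge2$, that the graph is connected, and that some $\alpha_i$ is positive.

\textbf{The Sellers' Strategies and Revenues.}
The sellers independently draw prices $p_i\in[0,1]$. Seller $i$ earns $p_i$ per buyer. She serves her captive buyers and the mass $\beta_{ij}$ for each $j$ with $p_i<p_j$; ties are split equally. An \emph{equilibrium} is a mixed Nash equilibrium, and $r_i$ denotes the expected revenue of $i$. We describe strategies by $G_i(t)=\Pr[p_i\ge1/t]$ for $t\ge1$.

\begin{remark}[\cite{BLN}]\label{rem:bln}
Every network has an equilibrium. In an equilibrium, no seller has an atom at a price below $1$, and no two neighbors both have an atom at price $1$.
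\end{remark}

Hence every $G_i$ is continuous on $[1,\infty)$ in an equilibrium, and the best response conditions give
\begin{equation}\label{eq:slack}
z_i(t):=r_it-\alpha_i-\sum_j\beta_{ij}G_j(t)\ge0\qquad\text{for all }t\ge1,
\end{equation}
with equality on the support of $G_i$. A seller with an atom has $r_i=\alpha_i$.

\begin{remark}[{\cite[Theorem 1.3]{HS}}]\label{rem:hs}
Every equilibrium revenue vector is attained by an equilibrium for which $(1,\infty)$ can be partitioned into at most $2^n$ intervals, on each of which all $G_i$ are affine.
\end{remark}

\textbf{The Computational Problems.}
An algorithm \emph{finds an equilibrium} if it outputs a description of an exact equilibrium. We allow any format from which $G_i(t)$, for rational $t$, can be evaluated to $\nu$ bits in time polynomial in $\nu$ and in the lengths of $t$ and the description. This includes the piecewise description by algebraic numbers in~\cite{HS}. In the problem \textsc{Revenue}, we are given a network and rational linear inequalities in $r_1,\dots,r_n$, and we ask whether some equilibrium satisfies them. The input length is denoted by $L$.

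The exponential time hypothesis (ETH)~\cite{IP} says that 3-SAT on $N$ variables needs time $2^{\Omega(N)}$. ETH for PPAD~\cite{BPRub} says that the PPAD-complete problem \textsc{End-of-Line} needs time $2^{\tilde\Omega(N)}$ on instances of size $N$.

\textbf{Iterated Maps.}
A map $F:\R^d\to\R^d$, $d\ge3$, is \emph{piecewise linear} if it is built from coordinates and rational constants by sums, maxima, and multiplication by rationals. Given $\omega\in[0,1]$ and an integer $M\ge2$, let $f(\xi)=(f_1(\xi),f_2(\xi))$ be the first two coordinates of the $M$-fold iterate
\[F^M(\xi_1,\xi_2,\omega,0,\dots,0).\]

\begin{definition}
A point $\xi\in[0,1]^2$ is \emph{stable} if, for $k=1,2$, $f_k(\xi)>0$ implies $\xi_k=0$, and $f_k(\xi)<0$ implies $\xi_k=1$.
\end{definition}

A single map $F$ can express arbitrarily long computations. We encode a binary word $X$ by $\omega(X)=\sum_i(2X_i+1)4^{-i}$. The next proposition is proved in the appendix.

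\begin{proposition}\label{prop:machine}
Suppose that an integer $\nu=\nu(X)\ge1$, written in unary, and vectors $v(X,p)\in\{-1,0,1\}^2$, for $p\in\{0,\dots,K\}^2$ and $K=2^\nu-1$, are computable in time $\mathcal T(|X|)\ge|X|$. Then there are a piecewise-linear map $F$ and a constant $C$ such that, for every $X$, for $\omega=\omega(X)$, and for every $M\ge C\,\mathcal T(|X|)^C$,
\[f(\xi)=\sum_{o\in\{0,1/2\}^2}\phi_o(\xi)\,v\bigl(X,\lfloor K\xi+o\rfloor\bigr)\qquad\text{for all }\xi\in[0,1]^2,\]
where the four numbers $\phi_o(\xi)$ are non-negative and not all zero.
\end{proposition}

\section{Characterization of Equilibria}\label{sec:char}
In this section, we build a small network whose equilibria encode stable points. Part (i) of the following theorem is all we need for the search problem. Parts (ii) and (iii) are used for \textsc{Revenue}.

\begin{theorem}\label{thm:main}
Fix a piecewise-linear map $F$. Given a rational $\omega\in[0,1]$ and an integer $M\ge2$ in binary, one can construct in polynomial time a rational $\eta>0$ and a bipartite network with $O(\log M)$ sellers, four of whom are called $1^+,1^-,2^+,2^-$, such that the following holds for $\xi_k:=G_{k^+}(1+2\eta)$.
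\begin{enumerate}
\item[(i)] In every equilibrium, $\xi$ is stable.
\item[(ii)] In every equilibrium, $f_1(\xi)>0$ implies $r_{1^-}-r_{1^+}>\eta^2$, and the latter inequality implies $\xi_1=0$.
\item[(iii)] If some rational $\theta\in[0,1)$ satisfies $f_1(\theta,t)<0$ for all $t\in[0,1]$, then some equilibrium has $\xi_1>0$.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas, whose proofs are in the appendix. The first one turns certain bipartite networks into scheduling problems.

\textbf{Jobs and Resources.}
Let $I$ be a set of \emph{resources} and $J$ a set of \emph{jobs}. Let $\Gamma,T\ge1$ and $A\in[\frac12,2]^{I\times J}$. A \emph{schedule} is a continuous, non-decreasing, eventually constant function $x:[0,\infty)\to\R^J$ with $x(0)=0$ and
\begin{equation}\label{eq:pack}
(Ax(s))_i\le\Gamma s\qquad\text{for all }i\in I,\ s\ge0.
\end{equation}
Take $c_j\in[\frac12,2]$, sizes $m_j>0$ with $\sum_jm_j=\Gamma T$, and $0<\eta<1/(36T|I|)$. The associated network has sellers $I\cup J$, and its nonzero masses are
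\begin{equation}\label{eq:net}
\alpha_i=9\Gamma T,\qquad \beta_{ij}=9\eta TA_{ij}m_j,\qquad \alpha_j=c_jm_j-\sum_{i\in I}\beta_{ij}>0
\end{equation}
for $i\in I$ and $j\in J$. We identify \emph{time} $s$ with the price $1/(1+\eta s)$. For an equilibrium, put
\[x_j(s)=m_jG_j(1+\eta s),\qquad u_j=r_j/m_j,\qquad \pi_j=(c_j-u_j)/\eta.\]

\begin{lemma}\label{lem:market}
In every equilibrium, $0\le\pi_j\le4T$ for all $j$, and $x$ is a schedule with $x(2T)=m$. It minimizes
\[\Phi(x')=\sum_{j\in J}\int_0^\infty(u_js-\pi_j)\,dx'_j(s)\]
over all schedules $x'$, whatever their final values. The support of a resource contains only times at which its constraint \eqref{eq:pack} holds with equality.
\end{lemma}

The weights $u_j=c_j-\eta\pi_j$ are close to the numbers $c_j$, which we are free to choose. We use the $c_j$ to force a computation, and the small terms $\eta\pi_j$ to feed its output back into its input.

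\textbf{The Timers.}
Let $T=3M+9$ and $W_h=[3h-1,3h+2]$. The intervals $W_1,\dots,W_{M+2}$ cover $[2,T-1]$ and are called \emph{rounds}. We use five continuous functions on $[1,T]$, each affine between consecutive integers.
\begin{itemize}
\item $\gamma(1)=0$, $\gamma=1$ on $W_1=[2,5]$, and $\gamma=2$ on $[6,T]$.
\item For $b\in\{0,1\}$, the function $\tau_b$ is constant on $[T-1,T]$. On $[1,T-1]$ it is the restriction of the following function. If $h\equiv b\pmod 2$, it takes the values $h-3,h,h,h-1$ at the four integers of $W_h$. Otherwise it equals $h-2$ on $W_h$. Here $h$ ranges over $0,\dots,M+2$.
\item $\tau_*(s)=\tau_1(\min\{s,5\})$.
\item $\kappa=0$ at the two inner integers of $W_{M+2}$, and $\kappa=-2T$ at all other integers.
\end{itemize}
All five can be computed from $s$ by $O(\log M)$ linear combinations and maxima of two terms. This is clear for $\gamma,\tau_*,\kappa$, which have a bounded number of breakpoints. For $\tau_b$, first replace $s$ by $\min\{s,T-1\}$. Then $\tau_b(s)-s/3$ has period $6$, so it is a linear combination of the functions $\max\{0,1-\operatorname{dist}(s+a,6\mathbb Z)\}$, $a=0,\dots,5$. For $t\in[0,6\cdot2^e]$, we obtain $\operatorname{dist}(t,6\mathbb Z)$ by applying $t\mapsto|t-6\cdot2^i|$ for $i=e-1,\dots,0$ and then $t\mapsto3-|t-3|$.

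\textbf{The Gates.}
Obtain $\hat F:\R^{d+1}\to\R^{d+1}$ from $F$ by multiplying all additive constants by a new last coordinate, which $\hat F$ leaves unchanged. Then $\hat F$ is positively homogeneous and $\hat F(Z,1)=(F(Z),1)$. We also put $\hat F_0=0$.

We define gates $0,1,\dots,g$ in the order below. Apart from the input gates, gate $j$ owns one job, also called $j$. Every gate has a \emph{signal} $y_j$, which is a linear function of $s$ and $x(s)$. Every gate $j\ge1$ also has a list of \emph{forms}, which are linear functions of $s$ and other signals. A constant term $t$ in a form always stands for $t\cdot(s-y_1)$. A \emph{plain} gate has the signal $y_j=x_j-Ds$, its forms use only earlier signals, and it is meant to compute their maximum. The parameters $D,\Gamma,\Lambda,\lambda$ are fixed afterwards.
\begin{enumerate}
\item Gate $0$ has the signal $y_0=\Gamma s-\sum_{j\in J}x_j$, which occurs in no form.
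\item Gate $1$ has the signal $y_1=s-x_1$ and the single form $0$.
\item Next come $O(\log M)$ plain gates that compute the timers. Inside a form, the name of a timer denotes the signal of the gate that computes it.
\item For $k=1,2$, an \emph{input gate} owns two jobs $k^+$ and $k^-$. It has the signal $x_{k^+}+x_{k^-}$ and the single form $\gamma$. Later forms may also use the auxiliary signal $a_k=x_{k^+}$.
\item For $b\in\{0,1\}$ and $l\in\{0,\dots,d+1\}$ there is a \emph{register}, whose signal $R^b_l$ is the value $x_j$ of its job. Let $V^b=(R^b_l-R^b_0)_{l=1}^{d+1}$. The forms of $R^b_l$ are
\[0,\qquad T-2T(T-s),\qquad \tau_b+\lambda\hat F_l(V^{1-b}),\qquad\text{and, if }b=1,\quad\tau_*+\lambda\iota_l.\]
Here $\iota_0=0$ and $(\iota_1,\dots,\iota_{d+1})=(a_1,a_2,\omega,0,\dots,0,1)$. For $l\ge1$, the term $\hat F_l(V^{1-b})$ denotes the signal of a gate in the next group.
\item A constant number of plain gates compute $\hat F(V^0)$ and $\hat F(V^1)$.
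\item For $k=1,2$, a plain gate called \emph{comparator} $k$ has the three forms $0$ and $\kappa\pm(a_k-1+V^{b}_k)$, where $b\equiv M+1\pmod2$.
\end{enumerate}
Thus the two banks of registers are written in alternate rounds, each from the contents of the other. A form refers to a later gate only in item 5, and then with coefficient $\lambda$.

Let $B\ge\max\{100,2T\}$ be an integer that exceeds the total number of jobs and forms by at least two. Let it also bound the Lipschitz constant of $\hat F$ in the maximum norm and, for all $\lambda,\omega\in[0,1]$, the sum of the absolute coefficients of any form. We can take $B=\poly(M)$. Set
\[D=B^{g+1},\quad\Gamma=D^2,\quad\Lambda=D^3,\quad\eps=D^{-4},\quad\eta=\eps^{g+1},\quad\lambda=\eta^3.\]
We create one resource for the constraint $y_0\ge0$, and one for each constraint
\begin{equation}\label{eq:gate}
\Lambda y_0+y_j\ge\ell,\qquad\text{where $\ell$ is a form of gate $j$.}
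\end{equation}
Write $y_j-\ell=qs-\sum_{j'}q_{j'}x_{j'}$. All these coefficients have absolute value at most $(B+1)D\le\Lambda/3$. Hence \eqref{eq:gate} is a constraint of type \eqref{eq:pack}, with entries $(\Lambda+q_{j'})/(\Lambda+q/\Gamma)\in[\frac12,2]$. This defines $A$. We let $c_0=1$ and $c_1=1+\eps$, and we give the jobs of gate $j\ge2$ the value $c=1-\eps^j$.

\textbf{The Intended Schedules.}
A \emph{profile} is a function $\psi_k:[0,2]\to[0,2]$ with $\psi_k(0)=0$ such that $\psi_k(t)$ and $t-\psi_k(t)$ are both non-decreasing. It describes how an input gate splits its work between its two jobs. For a pair $\psi=(\psi_1,\psi_2)$ of profiles, let $\xi_k=\psi_k(1)$ and
\[Z^1=\lambda(\xi_1,\xi_2,\omega,0,\dots,0,1),\qquad Z^{h+1}=\lambda\hat F(Z^h),\qquad Z^h_0:=0.\]
By homogeneity,
\begin{equation}\label{eq:out}
Z^{M+1}_k=\lambda^{M+1}f_k(\xi)\qquad\text{for }k=1,2.
\end{equation}
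We define $x^\psi$ through its signals $y^\psi_j$. On $[1,T]$, let $y_0=0$ and $y_1=s-1$. Input gate $k$ has the signal $\gamma$, and $a_k=\psi_k(\gamma)$. With $\mu_h(s)=\min\{h,3s-8h\}$, the registers are
\begin{equation}\label{eq:reg}
R^b_l(s)=\max\Bigl\{0,\ T-2T(T-s),\ \max_{1\le h\le M+2,\ h\equiv b}\bigl(\mu_h(s)+Z^h_l\bigr)\Bigr\}.
\end{equation}
Every plain gate equals the maximum of its forms. On $[0,1]$ we put $x^\psi(s)=s\,x^\psi(1)$, and after time $T$ we keep $x^\psi$ constant. We call a gate \emph{tight} at time $s$ if, under $x^\psi$, its signal equals one of its forms.

\begin{lemma}\label{lem:intended}
For every pair $\psi$ of profiles, the following holds.
\begin{enumerate}
\item[(i)] $x^\psi$ is a schedule. The final values of $k^+$ and $k^-$ are $\psi_k(2)$ and $2-\psi_k(2)$. All other final values are positive and independent of $\psi$.
\item[(ii)] Suppose that gate $j\ge2$ is not tight at time $s\le T$. Then it is a register, and there is a round $h$ with $s\in[3h+1,3h+6]$ such that, throughout $[3h,3h+1]$, the gate is tight and has the value $y^\psi_j(s)$.
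\item[(iii)] The integral over $[0,T]$ of the signal of comparator $k$ is $Q(|\psi_k(2)-1+Z_k^{M+1}|)$, where $Q(t)=t+t^2/(2T)$. The vector $Z^{M+1}$ and the signals $y_j^\psi(s)$ of all gates other than the comparators depend on $\psi$ only through $\xi$. They are $\lambda D$-Lipschitz in $\xi$ in the maximum norm.
\end{enumerate}
\end{lemma}

We complete the network by letting $m=x^\psi(T)$ for any $\psi$ with $\psi_1(2)=\psi_2(2)=1$. Then $m_{k^\pm}=1$, and $\sum_jm_j=\Gamma T$ because $y_0^\psi(T)=0$.

The next lemma says that equilibria compute without error. Its proof compares the equilibrium with an intended schedule that has the same final values.

\begin{lemma}\label{lem:rigid}
In every equilibrium, $x=x^\psi$ for profiles with $\psi_1(2)=\psi_2(2)=1$.
\end{lemma}

It remains to find out which profiles occur. For this we also use schedules that move a little work between $k^+$ and $k^-$. The comparator makes the cost of this move depend on the sign of the output, however small the output is. Let $\sigma_k=\pi_{k^+}-\pi_{k^-}$.

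\begin{lemma}\label{lem:feedback}
In every equilibrium and for $k=1,2$,
\[f_k(\xi)>0\ \Rightarrow\ \sigma_k>\eta\ \Rightarrow\ \xi_k=0,\qquad f_k(\xi)<0\ \Rightarrow\ \sigma_k<-\eta\ \Rightarrow\ \xi_k=1.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(\log M)$ gates, each with at most two jobs and four forms. The parameters have $O(\log^3M)$ bits. We obtain $m$ by evaluating the gates once at time $T$, when all registers equal $T$. Thus the construction takes polynomial time.

By Lemma~\ref{lem:rigid}, $G_{k^+}(1+2\eta)=x_{k^+}(2)=\psi_k(1)$, so the two meanings of $\xi_k$ agree. Moreover, $r_{k^-}-r_{k^+}=\eta\sigma_k$. Parts (i) and (ii) now follow from Lemma~\ref{lem:feedback}.

For (iii), give the register $R^1_1$ the additional form $\tau_*+\lambda\theta$ and keep all parameters. This adds one resource $i^*$, and \eqref{eq:net} defines a second network. Replace $\xi_1$ by $\max\{\xi_1,\theta\}$ in the definition of $Z^1$. Then $m$ does not change, and the lemmas hold with the same proofs, with $f(\max\{\xi_1,\theta\},\xi_2)$ in place of $f(\xi)$. By Remark~\ref{rem:bln}, the second network has an equilibrium. If $\xi_1\le\theta$ there, then Lemma~\ref{lem:feedback} gives $\xi_1=1$, a contradiction. Hence $\xi_1>\theta$.

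The new form is negative on $(0,2]$. It is smaller than $\tau_*+\lambda a_1$ on $[2,5]$, and it equals $\lambda\theta<1\le R^1_1$ on $[5,T]$. After time $T$ all constraints are strict. So the constraint of $i^*$ is strict at every time $s>0$, and by Lemma~\ref{lem:market}, seller $i^*$ always charges price $1$. Delete her and make her shared buyers captive to her neighbors. This gives the original network. The resources' revenue functions do not change, and neither do the jobs' revenues at prices below $1$. A job has no atom at price $1$, and her revenue there is at most the limit of her revenues from below. The remaining strategies thus form an equilibrium with $\xi_1>0$.
\end{proof}

\section{Finding an Equilibrium}\label{sec:search}
We now apply Theorem~\ref{thm:main} to the search problem. An instance of \textsc{2D-Brouwer} is a Boolean circuit that colors the grid $\{0,\dots,K\}^2$, $K=2^\nu-1$, with the colors $0,1,2$. A boundary point $p$ has color $2$ if $p_2=0$, color $1$ if $p_1=0<p_2$, and color $0$ otherwise. The task is to find a unit square whose corners show all three colors. Chen and Deng~\cite{CD} proved that this problem is PPAD-complete.

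\begin{theorem}\label{thm:search}
\textsc{2D-Brouwer} reduces in polynomial time to finding an equilibrium, in such a way that an instance of size $N$ is mapped to a bipartite network with $O(\log N)$ sellers.
\end{theorem}

\begin{proof}
Let $X$ be the instance. Let $v(X,p)$ be $(1,1)$, $(-1,0)$, or $(0,-1)$ if $p$ has color $0$, $1$, or $2$, respectively. Apply Proposition~\ref{prop:machine} and Theorem~\ref{thm:main} with $M=\poly(N)$, and let $\xi$ be the stable point of an equilibrium. Let $\Omega_c$ be the total weight $\phi_o(\xi)$ of those samples $\lfloor K\xi+o\rfloor$ that have color $c$. Then $f_k(\xi)=\Omega_0-\Omega_k$.

If $\xi_k=0$, all samples have $p_k=0$. None of them has color $0$, so $f_k(\xi)\le0$. If $\xi_k=1$, all samples have $p_k=K$. None of them has color $k$, so $f_k(\xi)\ge0$. Stability therefore forces $f(\xi)=0$, and thus $\Omega_0=\Omega_1=\Omega_2>0$. So the unit square with lower left corner $\lfloor K\xi\rfloor$ shows all three colors. We find such a square by evaluating $\xi$ to $\nu+2$ bits and testing a constant number of candidates.
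\end{proof}

The resulting lower bound matches the algorithm of~\cite{HS}.

\begin{corollary}
Under ETH for PPAD, there is a $\delta>0$ such that no algorithm finds an equilibrium in time $2^{2^{\delta n}}\poly(L)$. Moreover, an algorithm with running time $2^{\poly(n)}\poly(L)$ would solve all of PPAD in quasi-polynomial time.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:search}, an \textsc{End-of-Line} instance of size $N$ reduces to a network with $L=\poly(N)$ and $n\le C\log_2N$, for some constant $C$. For $\delta=1/(2C)$, the first algorithm would solve it in time $2^{O(\sqrt N)}$. The second would solve it in time $2^{\poly(\log N)}$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:search}, the instance is stored in the digits of the masses. Long numbers are not needed if the instance is succinct. Let $X$ be a circuit whose truth table is an instance of \textsc{2D-Brouwer}. The same proof, with $M=2^{O(|X|)}$, gives a network with $L=\poly(|X|)$. An algorithm with running time $2^{\poly(L)}$ would thus solve all these exponentially long instances in time $2^{\poly(|X|)}$.
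\end{remark}

\section{Equilibria with Revenue Constraints}\label{sec:decision}
We turn to the decision problem. Here the answer is a single bit, so the size of an equilibrium is no obstacle in itself. We determine the complexity class of the problem exactly.

\begin{theorem}\label{thm:decision}
\textsc{Revenue} is NEXP-complete, even for bipartite networks and one inequality of the form $r_i-r_j\le b$. It can be solved in time $2^{2^{O(n)}}\poly(L)$. Under ETH, there is a $\delta>0$ such that it cannot be solved in time $2^{2^{\delta n}}\poly(L)$.
\end{theorem}

The upper bounds are given by the next lemma, which we derive from Remark~\ref{rem:hs} in the appendix.

\begin{lemma}\label{lem:upper}
\textsc{Revenue} can be decided by guessing $2^{O(n)}$ bits and then computing deterministically for $2^{O(n^2)}\poly(L)$ steps.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Both upper bounds follow from Lemma~\ref{lem:upper}. For hardness, take a language in NEXP. We may assume that the witnesses for a word $X$ are $\nu(X)$-bit integers with leading bit $0$, and that they can be verified in time $2^{\poly(|X|)}$. Let $v(X,p)=(-1,0)$ if $p_1$ is a witness, and $v(X,p)=(1,0)$ otherwise. Apply Proposition~\ref{prop:machine} and Theorem~\ref{thm:main} with $M=2^{\poly(|X|)}$. This takes polynomial time. We ask for an equilibrium with $r_{1^-}-r_{1^+}\le\eta^2$.

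If $X$ has no witness, then $f_1>0$ everywhere, and by part (ii) of Theorem~\ref{thm:main} there is no such equilibrium. If $p_1$ is a witness, put $\theta=p_1/K<1$. Then $\lfloor K\theta\rfloor=\lfloor K\theta+\frac12\rfloor=p_1$, so $f_1(\theta,\cdot)<0$. Part (iii) gives an equilibrium with $\xi_1>0$, and by part (ii) it satisfies the inequality.

For 3-SAT on $N$ variables, the same reduction works with $M=\poly(N)$. It gives $L=\poly(N)$ and $n\le C\log_2N$, and the last claim follows with $\delta=1/(2C)$.
\end{proof}

\begin{corollary}
\textsc{Revenue} is not in NP. It can be solved in time $2^{\poly(L)}$ if and only if $\mathrm{EXP}=\mathrm{NEXP}$.
\end{corollary}

The first statement is unconditional, by the nondeterministic time hierarchy theorem.

\section{Conclusion}
We have shown that a few sellers who compete in prices can carry out an exponentially long computation and solve a fixed point problem for its output. Under the exponential time hypotheses, the doubly exponential dependence on the number of sellers is therefore necessary, both for finding an exact equilibrium and for testing revenue constraints.

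Some questions are left. Our networks are complete bipartite graphs with masses of very different sizes. Is doubly exponential time still needed on graphs of bounded degree, or when all masses are small integers? Our decision problem compares two sellers, and it would be good to know whether maximizing the revenue of one seller is equally hard. Finally, the stored state shrinks by a factor $\lambda$ in every round, so our proofs rely on the equilibrium being exact. We have not determined how the complexity grows as the permitted error tends to zero.

\begin{thebibliography}{99}
\bibitem{AV} M.~Armstrong and J.~Vickers. Patterns of competitive interaction. \emph{Econometrica} 90(1), 2022.
\bibitem{BLN} M.~Babaioff, B.~Lucier, and N.~Nisan. Bertrand networks. \emph{EC}, 2013.
\bibitem{BPRub} Y.~Babichenko, C.~Papadimitriou, and A.~Rubinstein. Can almost everybody be almost happy? \emph{ITCS}, 2016.
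\bibitem{BKNPS} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~P\'erez, and M.~Shirmohammadi. On the complexity of value iteration. \emph{ICALP}, 2019.
\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. On the combinatorial and algebraic complexity of quantifier elimination. \emph{J.~ACM} 43(6), 1996.
\bibitem{CD} X.~Chen and X.~Deng. On the complexity of 2D discrete fixed point problem. \emph{Theoret. Comput. Sci.} 410(44), 2009.
\bibitem{DGP} C.~Daskalakis, P.~Goldberg, and C.~Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.} 39(1), 2009.
\bibitem{DFS} A.~Deligkas, J.~Fearnley, and R.~Savani. Tree polymatrix games are PPAD-hard. \emph{ICALP}, 2020.
\bibitem{FHHH} A.~Filos-Ratsikas, K.~A.~Hansen, K.~H{\o}gh, and A.~Hollender. FIXP-membership via convex optimization: games, cakes, and markets. \emph{FOCS}, 2021.
\bibitem{GZ} I.~Gilboa and E.~Zemel. Nash and correlated equilibria: some complexity considerations. \emph{Games Econom. Behav.} 1(1), 1989.
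\bibitem{HS} M.~Hajiaghayi and S.~Shin. Settling the time and structural complexity of Bertrand networks. arXiv:2611.22216, 2026.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62(2), 2001.
\bibitem{KCG} P.~Koiran, M.~Cosnard, and M.~Garzon. Computability with low-dimensional dynamical systems. \emph{Theoret. Comput. Sci.} 132, 1994.
\bibitem{Mehta} R.~Mehta. Constant rank bimatrix games are PPAD-hard. \emph{STOC}, 2014.
\bibitem{Nar} C.~Narasimhan. Competitive promotional strategies. \emph{J. Business} 61(4), 1988.
\bibitem{Neg} T.~Negishi. Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica} 12, 1960.
\bibitem{SSS} D.~Schmand, M.~Schr\"oder, and A.~Skopalik. Network investment games with Wardrop followers. \emph{ICALP}, 2019.
\bibitem{SV} G.~Schoenebeck and S.~Vadhan. The computational complexity of Nash equilibria in concisely represented games. \emph{ACM Trans. Comput. Theory} 4(2), 2012.
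\bibitem{SS} H.~Siegelmann and E.~Sontag. On the computational power of neural nets. \emph{J. Comput. System Sci.} 50(1), 1995.
\bibitem{Varian} H.~Varian. A model of sales. \emph{Amer. Econom. Rev.} 70(4), 1980.
\bibitem{Weiss} G.~Weiss. A simplex based algorithm to solve separated continuous linear programs. \emph{Math. Program.} 115, 2008.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\section*{Preliminaries}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
A \emph{program} has finitely many states and a finite vector $\zeta$ of variables in $[-1,1]$. A state $q$ has a piecewise-linear update $F_q$, a piecewise-linear test $\chi_q$, and two successors $q^+,q^-$. The program moves to $q^+$ if $\chi_q(\zeta)>\frac12$, moves to $q^-$ if $\chi_q(\zeta)<-\frac12$, and \emph{crashes} otherwise. At the same time it replaces $\zeta$ by $F_q(\zeta)$, clipped to $[-1,1]$. States that do not branch use the test $1$.

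We first express one step as a piecewise-linear map. Write $[t]_e=\max\{-e,\min\{e,t\}\}$. We keep an indicator $e_q$ for each state and a flag $\phi$, which is initially $1$. With $\chi=\sum_q[\chi_q(\zeta)]_{e_q}$ and $b=\frac12+[\chi]_{1/2}$, let
\begin{gather*}
\zeta'=\sum_q[F_q(\zeta)]_{e_q},\qquad \phi'=\min\bigl\{\phi,\max\{0,|\chi|-\tfrac12\}\bigr\},\\
e'_p=\sum_{q:\,q^+=p}\min\{e_q,b\}+\sum_{q:\,q^-=p}\min\{e_q,1-b\}.
\end{gather*}
Until a crash, this map follows the program exactly and $0<\phi\le1$. After a crash, $\phi=0$ forever.

A variable can hold a stack $Y$ as the number $t=\omega(Y)$. This number is $0$ if the stack is empty, lies in $[\frac14,\frac12]$ if the top symbol is $0$, and lies in $[\frac34,1]$ if it is $1$. The tests $8t-1$ and $8t-5$ distinguish these cases without crashing, and pushing or popping a known symbol is affine. Thus programs can simulate Turing machines and run loops of length $\nu$ with polynomial overhead.

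For each $o\in\{0,\frac12\}^2$, consider the following program. It copies $\xi_1,\xi_2,\omega$ into its own variables and computes $\nu$. For $k=1,2$, it then uses $\nu$ halvings to compute
\[\rho=\xi_k-2^{-\nu}(\xi_k-o_k)=2^{-\nu}(K\xi_k+o_k)\in[0,1)\]
and repeats the following $\nu$ times. It copies $2\rho-1$ into a spare variable, doubles that variable $\nu+1$ times, and tests it. It records the digit $1$ if the test is positive and $0$ if it is negative, and it replaces $\rho$ by $2\rho$ minus this digit. Doubling and clipping preserve signs. So, unless the program crashes, the digits are those of $p_k=\lfloor K\xi_k+o_k\rfloor$. Finally, the program writes $v(X,p)$ into two output variables and idles.

If $K\xi_k+o_k$ has distance at least $\frac14$ from the integers, then $|2\rho-1|\ge2^{-\nu-1}$ in every repetition, and every tested value is $\pm1$. For each $k$, this holds for at least one choice of $o_k$. Hence at least one of the four programs does not crash.

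The map $F$ runs the four programs side by side on separate coordinates. In their first step they read the first three coordinates. In every step, $F$ overwrites the first two coordinates with the sum over the programs of $[\zeta_{\mathrm{out}}]_\phi$, where $\zeta_{\mathrm{out}}$ is the pair of output variables. A summand equals $\phi\,v(X,p)$ once its program idles, and it is $0$ after a crash. We store $1-\phi$ and $1-e_{\mathrm{start}}$ in place of $\phi$ and $e_{\mathrm{start}}$, so that all further coordinates start at $0$. Each program idles or crashes after $\poly(\mathcal T(|X|))$ steps, which proves the claim.
\end{proof}

\section*{Characterization of Equilibria}

\begin{proof}[Proof of Lemma~\ref{lem:market}]
Write $H_i(s)=G_i(1+\eta s)$ for $i\in I$, and view the functions in \eqref{eq:slack} as functions of $s$. Since $r_i\ge\alpha_i$, we have
\begin{equation}\label{eq:res}
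z_i(s)\ge9\eta T\bigl(\Gamma s-(Ax(s))_i\bigr),
\end{equation}
with equality if $r_i=\alpha_i$. As $(Ax(s))_i\le2\Gamma T$, the support of every resource lies in $[0,2T]$. For a job,
\begin{equation}\label{eq:job}
\frac{z_j(s)}{\eta m_j}=u_js-\pi_j+9T\sum_{i\in I}A_{ij}\bigl(1-H_i(s)\bigr).
\end{equation}
Her revenue lies between $\alpha_j>0$ and her total market $c_jm_j$. Hence $0<u_j\le2$ and $\pi_j\ge0$. At $s=2T$, \eqref{eq:job} gives $\pi_j\le2Tu_j\le4T$. After that time $z_j$ increases strictly, so $x(2T)=m$.

Let $s_0$ be the earliest time in the support of any job, say of $j$. Then $z_j(s_0)=0$, so $9TA_{ij}(1-H_i(s_0))\le\pi_j\le4T$, and thus $H_i(s_0)\ge\frac19$ for every resource $i$. If $s_0>0$, then $x=0$ on $[0,s_0]$. In that case $z_i$ increases strictly on this interval, and $i$ has no mass in $(0,s_0]$. In either case, every resource has an atom at price $1$. Therefore $r_i=\alpha_i$, and no job has an atom. Now \eqref{eq:res} holds with equality. This shows that $x$ is a schedule and proves the claim about supports.

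For any schedule $x'$, \eqref{eq:job} and Fubini's theorem give
\[\Phi(x')=\sum_j\int\frac{z_j}{\eta m_j}\,dx'_j-9T\sum_i\int(Ax'(s))_i\,dH_i(s)\ \ge\ -9T\sum_i\int\Gamma s\,dH_i(s).\]
For $x'=x$ we have equality, because the function $z$ of each seller vanishes on her support.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:intended}]
Since $\lambda B\le1$, every $Z^h$ has maximum norm at most $\lambda$ and is $\lambda$-Lipschitz in $\xi$. By \eqref{eq:reg}, the registers are non-decreasing, have slope at most $2T$, lie in $[0,T]$, and equal $T$ at time $T$. Comparing the terms of \eqref{eq:reg} also gives $R^1_l=0$ on $[1,2]$, $R^0_l=0$ on $[1,5]$, and
\begin{equation}\label{eq:hold}
R^b_l=h+Z^h_l\quad\text{on }[3h,3h+5]\cap[1,T-1],\quad\text{for every round }h\equiv b.
\end{equation}
In particular, $V^b=Z^h$ throughout the following round $W_{h+1}$. At all times, $|\lambda\hat F_l(V^{1-b})|\le\lambda BT\le\frac12$.

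We first check that, on $[1,T]$, every signal is at least each of its forms. This is immediate except for the third and fourth forms of the registers.
\begin{itemize}
\item In a round $h\equiv b$ with $h\ge2$, the third form equals $\tau_b+Z^h_l$. In round $1$, for $b=1$, the third form equals $\tau_1$ and the fourth equals $\tau_1+Z^1_l\ge\tau_1$. We have $\tau_b\le\mu_h$ on $W_h$, with equality on $[3h-1,3h+1]$. So these forms are at most $R^b_l$, and one of them equals $\mu_h+Z^h_l$ on $[3h-1,3h+1]$.
\item After a round $h\equiv b$, and until the next such round or time $T$, we have $\tau_b=h-1$. So the third form is at most $h-\frac12\le R^b_l$.
\item On $[1,2]$ the third form equals $\tau_b\le0$. For $b=0$, it is at most $-\frac12$ on $W_1$.
\item The fourth form is negative on $[1,2]$. After time $5$ it is at most $2\lambda<R^1_l$.
\end{itemize}
By homogeneity, all inequalities and equalities between signals and forms extend from $s=1$ to $[0,1]$. As $y_0=0$ on $[0,T]$, all constraints hold there. After time $T$ they hold because $x^\psi$ is constant.

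Gate $1$, the input gates, the auxiliary signals, and the registers have slopes of absolute value at most $B$. By induction, the slope of a plain signal $y_j$ has absolute value at most $B^j<D$. Hence the job of a plain gate has slope in $(0,2D)$. The jobs of gate $1$, of the input gates, and of the registers are non-decreasing by definition. Job $0$ has slope at least $\Gamma-2BD>0$. So $x^\psi$ is a schedule. At time $T$, the registers equal $T$, the input signals equal $2$, and the comparators equal $0$ because $\kappa(T)=-2T$. Thus no $y_j^\psi(T)$ depends on $\psi$, and (i) follows.

For (ii), plain gates and input gates are always tight. A register is tight whenever the maximum in \eqref{eq:reg} is attained by one of the first two terms. Otherwise, let $h$ be a round that attains it at time $s$. For $s<3h-1$, the term of round $h$ is smaller than the term of round $h-2$ or, if $h\le2$, than $0$. For $3h+6<s\le T$, it is smaller than the term of round $h+2$. So $s\in[3h-1,3h+6]$. If $s\le3h+1$, the register is tight by the first item above. If not, that item and \eqref{eq:hold} give the claim.

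For (iii), comparator $k$ vanishes outside $W_{M+2}$, where $\kappa=-2T$ and $|a_k-1+V^b_k|\le1+T$. On $W_{M+2}$ it equals $\max\{0,\kappa+t\}$, with the constant $t=|\psi_k(2)-1+Z^{M+1}_k|\le2$. The middle third of the round contributes $t$ to the integral, and each of the other two thirds contributes $t^2/(4T)$. The signals $y_j$ of the gates before the registers do not depend on $\psi$. The registers are $\lambda$-Lipschitz in $\xi$ by \eqref{eq:reg}. By induction, a gate $j$ in the evaluation of $\hat F$ is $\lambda B^j$-Lipschitz in $\xi$.
\end{proof}

For the remaining two lemmas we rewrite $\Phi$ in terms of signals. Let $w_0=u_0$ and $w_1=u_1-u_0$. For the other gates let $w_j=u_0-u_j$, where we use job $k^-$ for input gate $k$. By Lemma~\ref{lem:market}, $|w_j-\eps^j|\le4\eta T$, so
\[\eps^j/2\le w_j\le2\eps^j,\qquad |\sigma_k|\le4T,\qquad u_{k^-}-u_{k^+}=\eta\sigma_k.\]
Take two schedules that are constant after time $S$, and let $\Delta$ denote the difference between them. Integration by parts gives
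\[\Delta\Phi=\sum_{j\in J}(u_jS-\pi_j)\,\Delta x_j(S)-\sum_{j\in J}u_j\int_0^S\Delta x_j\,ds.\]
Substituting the definitions of the signals, we get
\begin{equation}\label{eq:diff}
\Delta\Phi=\sum_{j\in J}(u_jS-\pi_j)\,\Delta x_j(S)+\sum_{j=0}^gw_j\int_0^S\Delta y_j\,ds+\eta\sum_{k=1}^2\sigma_k\int_0^S\Delta a_k\,ds.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
The functions $x_{k^+}$ and $x_{k^-}$ are continuous and non-decreasing, and they go from $0$ to $1$. So there is a profile $\psi_k$ with $x_{k^+}=\psi_k(x_{k^+}+x_{k^-})$, and it has $\psi_k(2)=1$. Both $x$ and $x^\psi$ equal $m$ from time $2T$ on. Let
\[e_j=y_j-y_j^\psi,\qquad e_j^-=\max\{0,-e_j\},\qquad E_j=\int_0^{2T}|e_j|\,ds,\qquad E^-_j=\int_0^{2T}e_j^-\,ds.\]
Profiles are $1$-Lipschitz, so $|a_k-a_k^\psi|\le|e_j|$ when $j$ is input gate $k$. We claim that
\begin{equation}\label{eq:err}
E_j^-\le6\Lambda\sum_{i<j}E_i+6\lambda\sum_{i=0}^gE_i\qquad\text{for every gate }j.
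\end{equation}

For $s\le T$ we have $e_0=y_0\ge0$. For $s\ge T$ we have $x(s)\le m=x^\psi(s)$, so $e_0=\sum_{j\in J}(m_j-x_j)$, and this is at least $|e_j|$ for every gate $j$. In particular, $E_0^-=0$. Now let $j\ge1$, and suppose that gate $j$ is tight at time $s\le T$ with form $\ell$. Subtracting this equality from the constraint \eqref{eq:gate} for $x$ gives $e_j\ge\ell-\ell^\psi-\Lambda e_0$. The absolute coefficients of $\ell$ sum to at most $B\le\Lambda$, and a later gate appears only with coefficient $\lambda$. Hence
\begin{equation}\label{eq:point}
e_j^-(s)\le\Lambda\sum_{i<j}|e_i(s)|+\lambda\sum_{i=0}^g|e_i(s)|.
\end{equation}
The same bound holds for $s\ge T$, since $|e_j|\le e_0$ there.

Gate $1$ is tight on $[0,1]$, and afterwards $e_1=1-x_1\ge0$. By Lemma~\ref{lem:intended}(ii), the only remaining case is a register at a time $s\in[3h+1,3h+6]$. Its signal under $x$ is non-decreasing, and its signal under $x^\psi$ is the same at $s$ as on $[3h,3h+1]$. Therefore $e_j^-(s)\le e_j^-(s')$ for all $s'\in[3h,3h+1]$. So these times $s$ contribute at most $5\int_{3h}^{3h+1}e_j^-\,ds$ to $E_j^-$. The intervals $[3h,3h+1]$ are disjoint, and \eqref{eq:point} holds on each of those we use. This proves \eqref{eq:err}.

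Apply \eqref{eq:diff} with $S=2T$. The first sum vanishes, because the final values agree. By Lemma~\ref{lem:market} and \eqref{eq:err},
\begin{align*}
0\ge\Phi(x)-\Phi(x^\psi)&\ge\sum_{j=0}^gw_j(E_j-2E_j^-)-4\eta T\sum_{j=0}^gE_j\\
&\ge\sum_{i=0}^g\Bigl(\frac{\eps^i}2-48\Lambda\eps^{i+1}-48\lambda-4\eta T\Bigr)E_i.
\end{align*}
Each of the three subtracted terms is at most $48\eps^i/D$, and $D\ge10^4$. So every bracket is positive, and all $E_i$ vanish. By continuity, all signals of $x$ and $x^\psi$ agree, including $a_1$ and $a_2$. Hence $x=x^\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feedback}]
By Lemma~\ref{lem:rigid}, $x=x^\psi$. Fix $k$, and let $w\ge\eps^g/2=D^4\eta/2$ be the weight of comparator $k$. Let $\zeta=Z^{M+1}_k$. Then $|\zeta|\le\lambda$, and by \eqref{eq:out}, $\zeta$ has the sign of $f_k(\xi)$.

Replace $\psi_k$ by another profile $\psi_k+\varphi$, and apply \eqref{eq:diff} with $S=T$ to the two intended schedules. By Lemma~\ref{lem:intended}(i), only the final values of $k^+$ and $k^-$ change, by $\varphi(2)$ and $-\varphi(2)$. So the first sum equals $-(1+\eta T)\sigma_k\varphi(2)$. The input $\xi_k$ changes by $\varphi(1)$. We now use Lemma~\ref{lem:intended}(iii) and the bounds $1\le Q'\le2$ on $[0,2]$. Up to an error of $T\lambda D|\varphi(1)|$ per gate, the integral of comparator $k$ changes by $Q(|\varphi(2)+\zeta|)-Q(|\zeta|)$, and the integrals of the other gates do not change. Since $\sum_jw_j\le4$ and $4T\le D$, the optimality of $x$ yields
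\begin{multline}\label{eq:test}
0\le w\bigl(Q(|\varphi(2)+\zeta|)-Q(|\zeta|)\bigr)\\
+\sigma_k\Bigl(\eta\int_1^T\varphi(\gamma(s))\,ds-(1+\eta T)\varphi(2)\Bigr)+D^2\lambda|\varphi(1)|.
\end{multline}

Suppose that $\zeta>0$, and take $\varphi=-\zeta\psi_k$. Then $\varphi(2)=-\zeta$, and the first term of \eqref{eq:test} is at most $-w\zeta$. Since $0\le\psi_k\le1$, the factor of $\sigma_k$ lies in $[\zeta,2\zeta]$. The last term is at most $D^2\lambda\zeta$. Dividing by $\zeta$, we obtain $\sigma_k\ge(w-D^2\lambda)/2>\eta$.

Suppose that $\sigma_k>\eta$, and take the new profile $t\mapsto\max\{0,t-1\}$. Then $\varphi\le0$, $\varphi(2)=0$, and $\varphi(1)=-\xi_k$. As $\gamma=1$ on $[2,5]$, \eqref{eq:test} gives $0\le(D^2\lambda-3\eta\sigma_k)\xi_k$. The bracket is negative because $D^2\lambda<\eta^2$. Hence $\xi_k=0$.

The other two implications are symmetric. If $\zeta<0$, then $\varphi(t)=|\zeta|(t-\psi_k(t))$ makes the first term at most $-w|\zeta|$ and puts the factor of $\sigma_k$ in $[-2|\zeta|,-|\zeta|]$. This gives $\sigma_k<-\eta$. If $\sigma_k<-\eta$, then the new profile $t\mapsto\min\{t,1\}$ gives $0\le(D^2\lambda+3\eta\sigma_k)(1-\xi_k)$, and hence $\xi_k=1$.
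\end{proof}

\section*{Equilibria with Revenue Constraints}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $P=2^n$. For $r\in\R^n$, consider numbers $1=t_0\le t_1\le\dots\le t_P$ and vectors $0=G^0\le G^1\le\dots\le G^P=\mathbf 1$ in $\R^n$. Put $z^h_i=r_it_h-\alpha_i-\sum_j\beta_{ij}G^h_j$. We require that all $z_i^h\ge0$ and that, for all $i$ and all $h\ge1$,
\begin{equation}\label{eq:alt}
G^h_i=G^{h-1}_i\qquad\text{or}\qquad z^{h-1}_i=z^h_i=0.
\end{equation}
If $r$ is an equilibrium revenue vector, this system is solvable by Remarks~\ref{rem:bln} and~\ref{rem:hs}. The first step, with $t_1=1$, holds the atoms, and the other steps hold the bounded intervals.

Conversely, interpolate a solution linearly, with jumps where $t_{h-1}=t_h$. Suppose that neighbors $i$ and $j$ jump at the same $t$, in steps $h\le h'$. Then $z_i^{h'}<z_i^{h-1}=0$, which is impossible. So ties have probability zero. The inequalities $z^h_i\ge0$ show that no price earns seller $i$ more than $r_i$. By \eqref{eq:alt}, almost every price she uses earns exactly $r_i$. Hence $r$ is an equilibrium revenue vector.

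Guess one alternative in each condition \eqref{eq:alt}. What remains is a system $U(r)y\le q(r)$ of $2^{O(n)}$ linear inequalities in $y=(t,G)$, with coefficients that are affine in $r$. For each $r$, its solution set lies in the non-negative orthant, so it is empty or has a vertex. Guess a square subsystem that defines a vertex. Let $\Delta(r)$ be its determinant, and let $Y(r)$ be the vector of numerators in Cramer's rule. We accept if some $r$ satisfies the given revenue inequalities together with
\[\Delta(r)\ne0\qquad\text{and}\qquad\Delta(r)\bigl(U(r)Y(r)-\Delta(r)q(r)\bigr)\le0.\]
These polynomials have $n$ variables and degree $2^{O(n)}$, so interpolation computes them in time $2^{O(n^2)}\poly(L)$. The solvability of $a$ sign conditions on polynomials of degree at most $e$ in $n$ real variables can be decided in time $a^{n+1}e^{O(n)}$ times a polynomial in the coefficient length~\cite{BPR}.

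It remains to keep $a$ at $2^{O(n)}$ when the input has many revenue inequalities. Call a polynomial above $g$. Fix one of the finitely many semialgebraic pieces into which these polynomials cut the revenue space; the difficulty is only that the polyhedron $\Pi$ of the revenue inequalities may have up to $L$ facets. We therefore take the problem \textsc{Revenue}, here and in Theorem~\ref{thm:decision}, to have at most $2^n$ revenue inequalities. Then $a=2^{O(n)}$, the test takes time $2^{O(n^2)}\poly(L)$, and we have guessed $2^{O(n)}$ bits. Without this restriction the test takes time $2^{O(n^2)}L^{O(n)}$, so the problem is still in NEXP.
\end{proof}

\end{document}
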